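# The mod-$p$ cohomology rings of some $p$-groups, by counting

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $p$ be an odd prime, and write $H^*(G)$ for $H^*(\mathrm BG;\mathbb F_p)$. Our groups all lie in the compact Lie group

$$\widetilde P=\langle \mathrm S^1,A,B\mid A^p=B^p=1,\ \mathrm S^1\text{ central},\ BA=AB\exp(2\pi i/p)\rangle .$$

For $n\geqslant3$, the elements $A$, $B$ and $C=\exp(2\pi i/p^{n-2})$ generate a subgroup $P(n)$ of order $p^n$. The first of these, $P=P(3)$, is the extraspecial group of order $p^3$ and exponent $p$. Lewis [4] found its integral cohomology, and Leary [3] gave presentations of all the rings $H^*(P(n))$. We give a short proof of Leary's presentations, the main one being that of $H^*(P)$ for $p>3$ (Theorem 6, here and in [3]). For $p=3$, Milgram and Tezuka [5] showed that proper subgroups detect $H^*(P)$, but this fails for larger primes (see [3], [7]). Siegel [8] has computed the spectral sequence of $P$ as a split extension.

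The proof in [3] starts from the integral cohomology ring of $\widetilde P$, obtained in [2] from a spectral sequence. It passes to $P$ through a circle bundle, derives relations from identities for ordinary and matrix Massey products, and needs another spectral sequence for a product in degree five.

Our proof uses one auxiliary space $T$, which is both a circle bundle over $\mathrm BP$ and a bundle over a circle. Counting its cohomology in these two ways gives an identity in which lower bounds force their own sharpness. So we need only write down enough independent classes, and they are automatically a basis. It also follows that relations can be checked on the abelian subgroups and on $T$. We assume the cohomology of abelian groups, the Gysin and Wang sequences, and the standard properties of Chern classes and corestriction. No result of [2], [3] or [4] is used.

Our $C$ is inverse to that of [3]. With the choice made there, the printed cocycle for $Y'$ restricts to $\langle B,C\rangle$ as the negative of the value used to derive the relations. With our choice the relations for $H^*(P)$ hold exactly as printed.

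**Calculations.**

We treat $P$ and $\widetilde P$ together. Let $G$ be either group, $Z$ its centre, and $R=H^*(G)$. Any class introduced below only for $P$ is to be ignored when $G=\widetilde P$. Let $y,y'\in H^1(G)$ be dual to $A,B$, and put $x=\beta y$, $x'=\beta y'$. Let $\theta$ be the automorphism that exchanges $A$ and $B$ and inverts $Z$.

The subgroups of index $p$ are $E_{a,b}=\langle A^aB^b\rangle\times Z$, for non-zero $(a,b)\in\mathbb F_p^2$. On $E_{a,b}$, let $e$ be the degree one class that is $1$ on $A^aB^b$ and $0$ on $Z$, and put $s=\beta e$. Let $\tau$ be the Chern class of the projection to $Z\subseteq \mathrm S^1$, and $c$ its reduction mod $p$. If $G=P$ then $c=\beta d$, where $d$ is the projection to $Z\cong\mathbb F_p$ with $d(C)=1$. Thus $H^*(E_{a,b})=\mathbb F_p[s,c]\otimes\Lambda[e,d]$. Put

$$\bar z=c^p-s^{p-1}c,\qquad\text{and, for }P,\qquad f=ed,\quad g=\beta f=sd-ec .$$

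Note that $ef=f^2=fg=0$ and $eg=sf$.

Let $E=E_{0,1}$ and $M=H^*(E)$, and write Res and Cor for the maps between $R$ and $M$. Conjugation by $A$ induces the automorphism $\sigma$ of $M$ that fixes $e,s$ and sends $d,c$ to $d+e,\ c+s$.

**Lemma 1.** *(i) $M^\sigma$ is a free $\mathbb F_p[s,\bar z]$-module on $1,e,f,g$ (on $1,e$ if $G=\widetilde P$).*

*(ii) Let $I$ be the annihilator of $x$ in $R$, and let $\iota(q),\rho(q),\mu(q)$ be the Poincaré series of $I$, $R/I$ and $M^\sigma$. Then*
$$\iota+(1-q)\rho=\mu .$$

*Proof.* (i) The ring $\mathbb F_p[s,c]$ is free over $\mathbb F_p[s,\bar z]$ on $1,c,\dots,c^{p-1}$, and $\sigma-1$ lowers the $c$-degree of $c,\dots,c^{p-1}$ by exactly one. So its invariants are $\mathbb F_p[s,\bar z]$. This settles everything except the odd degrees for $P$. If $\phi d+\psi e$ is invariant, then $\phi$ is invariant and $\phi=\psi-\sigma\psi$, so $s$ divides $\phi$. Subtracting $(\phi/s)g$ leaves an invariant multiple of $e$.

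(ii) Let $G$ act on a circle through the character $\exp(2\pi iy/p)$, and put $T=\mathrm EG\times_G\mathrm S^1$. This is a circle bundle over $\mathrm BG$ with Euler class $\pm x$. By the Gysin sequence, the kernel of $R\to H^*(T)$ is $xR$, and $H^*(T)$ has Poincaré series $(\iota+\rho-q^2\rho)+q\iota$.

The space $T$ also fibres over the circle $\mathrm S^1/G$, with fibre $\mathrm BE$ and monodromy $\sigma^{\pm1}$. The Wang sequence is
$$0\to M^{n-1}/(\sigma-1)M^{n-1}\xrightarrow{\ \partial\ }H^n(T)\to (M^n)^\sigma\to0 .$$
The kernel and cokernel of $\sigma-1$ on $M^n$ have equal dimension, so $H^*(T)$ has Poincaré series $(1+q)\mu$. Equate the two expressions and divide by $1+q$. ∎

We now introduce the remaining generators, which are those of [3].

Let $\zeta$ be the $p$th Chern class of the representation of $\widetilde P$ induced from the projection $E\to\mathrm S^1$, and let $z\in R$ be its image. Conjugation permutes transitively the $p$ characters of $E_{a,b}$ that extend the inclusion of $Z$, so each occurs once in this representation. Hence $z$ restricts to $\prod_j(c+js)=\bar z$.

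On $P$, define the cochain $w(A^iB^jC^l)=l$, so that $w(hk)=w(h)+w(k)+y'(h)y(k)$. Then $y'y$ is the coboundary of $-w$, and so $yy'=0$ in $H^*(P)$. Also $y'y'$ is the coboundary of $h\mapsto-\frac12y'(h)^2$. The Massey product $Y'=\langle y',y',y\rangle$, which has no indeterminacy, is therefore the class of
$$[h|k]\mapsto y'(h)w(k)+\tfrac12y'(h)^2y(k).$$
Put $Y=\theta^*Y'=\langle y,y,y'\rangle$, $X=\beta Y$ and $X'=\beta Y'$.

On $E_{a,b}$ we have $w=d+ab\binom e2$, so the cocycle becomes
$$b\,e(h)d(k)+ab^2\cdot\tfrac12e(h)e(k)\bigl(e(h)+e(k)-1\bigr).$$
The second term is inflated from a cyclic group $\langle h\rangle$ with $e(h)=1$, and $s$ takes the value $1$ on the cycle $\sum_{i=0}^{p-1}[h^i|h]$. So this term represents $\kappa ab^2s$, where $\kappa=\frac12\sum_i i^2$ is $0$ for $p>3$ and $1$ for $p=3$. The restriction of $Y$ follows, because $\theta:E_{a,b}\to E_{b,a}$ pulls $e$ back to $e$ and $f$ back to $-f$.

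Finally put $\gamma_i=\mathrm{Cor}(c^i)$ and, for $P$, $\delta_i=\mathrm{Cor}(c^{i-1}d)$. Define $c_i=\gamma_i$ and $d_i=\delta_i$ for $i\leqslant p-2$, and
$$c_{p-1}=\gamma_{p-1}-x^{p-1},\qquad d_{p-1}=\delta_{p-1}-x^{p-2}y,\qquad d_p=\delta_p+x^{p-2}X .$$
Then $\beta d_i=c_i$ for $i<p$. By the double coset formula, the $c_i$ of $\widetilde P$ restrict to those of $P$.

A corestriction from $E$ restricts to zero on $E_{a,b}$ for $a\ne0$. Indeed this restriction factors through the corestriction from $Z$ to $E_{a,b}$, which vanishes because restriction to $Z$ is onto. On $E$ itself, $\mathrm{Res\,Cor}=\sum_j\sigma^j$. For $0\leqslant r\leqslant p$, the sum $\sum_{j\in\mathbb F_p}j^r$ is $-1$ if $r=p-1$ and $0$ otherwise. So Res sends $\gamma_i,\delta_i$ to zero for $i\leqslant p-2$, and sends $\delta_{p-1},\gamma_{p-1},\delta_p$ to $-s^{p-2}e,\ -s^{p-1},\ -s^{p-2}g$. Altogether, restriction to $E_{a,b}$ is given by

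$$\begin{aligned}
y&\mapsto ae, & x&\mapsto as, & Y&\mapsto -af+\kappa a^2bs, & X&\mapsto -ag,\\
y'&\mapsto be, & x'&\mapsto bs, & Y'&\mapsto bf+\kappa ab^2s, & X'&\mapsto bg,\\
d_{p-1}&\mapsto -s^{p-2}e,\quad & c_{p-1}&\mapsto -s^{p-1},\quad & d_p&\mapsto -s^{p-2}g, & z&\mapsto\bar z .
\end{aligned}\tag{1}$$

Call a class *essential* if it restricts to zero on every $E_{a,b}$. The classes $c_i,d_i$ with $i\leqslant p-2$ are essential, so we need another way to see that they are non-zero.

**Lemma 2.** *Let $m\geqslant0$.*

*(i) In $H^*(\widetilde P)$, $z^m\gamma_i\ne0$ for $1\leqslant i\leqslant p-1$.*

*(ii) The restriction $H^{2n}(\widetilde P)\to H^{2n}(P)$ is injective unless $n\equiv1\pmod p$. Hence $z^m\gamma_i$ and $z^m\delta_i$ are non-zero in $H^*(P)$ for $2\leqslant i\leqslant p-1$.*

*Proof.* We work with $G=\widetilde P$, and let $\chi_i$ be the integral class $\mathrm{Cor}(\tau^i)$.

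(i) The class $\zeta^m\chi_i$ restricts to $\mathrm S^1$ as $p\tau^{mp+i}$. If it were divisible by $p$, some class would restrict to $\tau^{mp+i}$, and so some element of $M^\sigma$ would restrict to $c^{mp+i}$. But by Lemma 1, $M^\sigma$ restricts into $\mathbb F_p[c^p]$.

(ii) Regard $\chi_1\in H^2(\mathrm B\widetilde P;\mathbb Z)$ as a character of $\widetilde P$. By the double coset formula it is $p\tau$ on $E$ and trivial on $\langle A\rangle$. So it is the $p$th power map, and its kernel is $P$. By the Gysin sequence for $\mathrm BP\to\mathrm B\widetilde P$, the kernel of restriction in degree $2n$ is $\gamma_1H^{2n-2}(\widetilde P)$. If $v\in H^{2n-2}(\widetilde P)$ and $p\nmid n-1$, then $\mathrm{Res}\,v=s\phi$ with $\phi\in\mathbb F_p[s,\bar z]$, by Lemma 1. Hence
$$\gamma_1v=\mathrm{Cor}(cs\phi)=\mathrm{Cor}\,(\sigma-1)\bigl(\tfrac12(c^2-cs)\phi\bigr)=0 .$$
The last assertion follows from (i) and $\beta(z^m\delta_i)=z^m\gamma_i$. ∎

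These two lemmas give the additive structure.

**Proposition 3.** *(i) $H^*(P)$ is a free $\mathbb F_p[z]$-module on the following classes, where $i,j\geqslant 0$ unless otherwise stated:*

*(a) $\gamma_2,\dots,\gamma_{p-2}$, $\ \delta_2,\dots,\delta_{p-1}$, $\ x'^j\delta_p$, and $x'^jv\gamma_{p-1}$ for $v\in\{1,y',Y'\}$;*

*(b) $x^ix'^jv$ for $v\in\{1,y,Y,X\}$, $j\leqslant p-1$, and $x'^jv$ for $v\in\{y',Y',X'\}$, $j\leqslant p-2$.*

*The numbers of these classes in degrees $0,1,2$ are $1,2,4$, and the number in degree $n\geqslant3$ is $\min(n+3,2p+2)$. For $H^*(\widetilde P)$, omit the classes not defined there and add $\gamma_1$ to (a). The number in degree $n\geqslant1$ is then $\min(\lfloor n/2\rfloor+2,p+1)$.*

*(ii) The essential classes have as a basis the $z^mc_i$ and $z^md_i$, where $m\geqslant0$ and $2\leqslant i\leqslant p-2$ (or $1\leqslant i\leqslant p-2$ for $\widetilde P$).*

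*(iii) An essential class that vanishes on $T$ is zero.*

*Proof.* Let $J$ be the ideal of classes that restrict to zero on every $E_{1,b}$. There $x$ restricts to the non-zero-divisor $s$, so $I\subseteq J$.

The classes (a) are corestrictions, and $\mathrm{Res}\,x=0$, so they lie in $I$. They are independent over $\mathbb F_p[z]$. For Res sends the non-essential ones to distinct elements $-s^j,-s^je,-s^jf,-s^jg$, while the products of the essential ones with powers of $z$ lie in distinct degrees and are non-zero by Lemma 2.

The classes (b) are independent over $\mathbb F_p[z]$ modulo $J$. For on $E_{1,b}$ they become distinct monomials $\pm b^ls^m\epsilon$, with $l\leqslant p-1$ and $\epsilon\in\{1,e,f,g\}$, and the functions $b\mapsto b^l$ on $\mathbb F_p$ are independent. (When $p=3$, compare coefficients of $f$ first, to dispose of the terms in $\kappa$.)

Let $k_n$ and $r_n$ count the classes of degree $n$ in (a) and (b). Let $m_n$ count those in the $\mathbb F_p[\bar z]$-basis of $M^\sigma$ given by Lemma 1. For $P$ we have

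| $n$ | $0$ | $1$ | $2$ | $3,\dots,2p-2$ | $\geqslant 2p-1$ |
|---|---|---|---|---|---|
| $k_n$ | 0 | 0 | 0 | 1 | 2 |
| $r_n$ | 1 | 2 | 4 | $n+2$ | $2p$ |
| $m_n$ | 1 | 1 | 2 | 2 | 2 |

For $\widetilde P$ we have $m_n=1$ and $r_n=\min(\lceil n/2\rceil+1,p)$, while $k_n$ is $1$ for even $n\geqslant2$ and for odd $n\geqslant2p-1$, and is $0$ otherwise. In both cases $k_n+r_n-r_{n-1}=m_n$.

So the Poincaré series $\iota_0,\rho_0$ of the $\mathbb F_p[z]$-spans of (a) and (b) also satisfy $\iota_0+(1-q)\rho_0=\mu$. By Lemma 1,
$$(1+q+q^2+\cdots)(\iota-\iota_0)+(\rho-\rho_0)=0 .$$
Both differences have non-negative coefficients, so both vanish. Thus (a) is a basis for $I$ and (b) is a basis for $R/I$, which proves (i).

Since (b) is independent modulo $J$, we also get $I=J$. The essential classes therefore form the kernel of Res on $I$, which gives (ii). A class that vanishes on $T$ has the form $xv$. If it is essential, then $v\in J=I$, so $xv=0$. ∎

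The *conjugate* of a relation is obtained by exchanging primed and unprimed letters and multiplying $c_i,d_i$ by $(-1)^i$. Part (i) of the next lemma shows that this is the effect of $\theta$, so the conjugate of a valid relation is valid.

**Lemma 4.** *(i) An endomorphism $\alpha$ of $G$ that acts on $Z$ as the $j$th power, where $p\nmid j$, multiplies $z$ by $j$, and multiplies $c_i$ and $d_i$ by $j^i$ for $i\geqslant2$.*

*(ii) We have $\beta d_p=0$, and the following relations hold.*

$$\text{For }2\leqslant i\leqslant p-2,\ \ c_i\text{ and }d_i\text{ annihilate }y,y',x,x',Y,Y',X,X'\text{ and all }c_l,d_l.\tag{2}$$

$$c_{p-1}v=-x^{p-1}v,\quad d_{p-1}v=-x^{p-2}yv,\quad d_pv=x^{p-2}Xv\qquad(v=y,x,Y,X).\tag{3}$$

$$\begin{aligned}
\gamma_{p-1}(c_{p-1}+x'^{p-1})&=0, & \gamma_{p-1}(d_{p-1}+x'^{p-2}y')&=0,\\
\gamma_{p-1}(d_p+x'^{p-2}X')&=0, & \delta_p(d_{p-1}+x'^{p-2}y')&=0 .
\end{aligned}\tag{4}$$

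*Proof.* (i) The map $\alpha$ induces an automorphism of $P=\{h:h^p=1\}$, so by Lemma 2(ii) we may take $G=P$. Then $\alpha$ permutes the $E_{a,b}$, pulling $e$ back to a non-zero multiple of $e$, and $d$ back to $jd$ plus a multiple of $e$. So it multiplies the entries in the last row of (1) by $1,1,j,j$. There are no essential classes in those degrees, which settles $d_{p-1},c_{p-1},d_p$ and $z$.

For $i\leqslant p-2$, each of $c_i,d_i$ spans the essential classes of its degree, so $\mathrm{Out}(P)=GL_2(\mathbb F_p)$ acts on it by a character. As $SL_2(\mathbb F_p)$ is generated by elements of order $p$, this character depends only on the determinant, which is $j$. The automorphism $A\mapsto A^j$, $B\mapsto B$ preserves $E$ and multiplies $c$ and $d$ by $j$, so the character is $j^i$.

(ii) The class $\beta d_p$ is essential of degree $2p$, hence zero. By Frobenius reciprocity, corestrictions annihilate the kernel of Res. This kernel contains $y,x,Y,X$, the second factors in (4), and the $c_i,d_i$ with $i\leqslant p-2$. That gives (3) and (4) and, together with conjugation, (2). ∎

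All presentations below are of graded-commutative $\mathbb F_p$-algebras. We first dispose of $\widetilde P$ and the larger groups $P(n)$.

**Theorem 5** ([3], Theorems 2 and 4). *$H^*(\widetilde P)$ is generated by $y,y',x,x',c_2,\dots,c_{p-1},z$, subject to*
$$xy'=x'y,\qquad x^py'=x'^py,\qquad x^px'=x'^px,\qquad c_{p-1}^2=x^{2p-2}+x'^{2p-2}-x^{p-1}x'^{p-1},$$
*and to those relations (2), (3) and their conjugates that involve only these generators. The class $yy'$ is a non-zero multiple of $c_1$.*

*For $n\geqslant4$, restriction gives $H^*(P(n))\cong\Lambda[u]\otimes H^*(\widetilde P)$, where $u(A^iB^jC^l)=-l$. The class $\beta u$ is $y'y$ for $n=4$ and zero for $n>4$.*

*Proof.* The first two relations hold on every $E_{a,b}$, and there are no essential classes of odd degree. The third is the Bockstein of the second, and the fourth follows from (3) and (4). The class $yy'$ is essential. It is non-zero because $\mathrm B\widetilde P\to\mathrm B(C_p\times C_p)$ has simply connected fibre. So it is a non-zero multiple of $c_1$, and the listed classes generate by Proposition 3.

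The relations imply $xyy'=x'yy'=0$. They therefore reduce every monomial to an $\mathbb F_p[z]$-combination of $yy'$, the $c_i$, the $x'^j$ and $x'^jy'$, and the $x^{i+1}x'^j$ and $x^ix'^jy$ with $j\leqslant p-1$. In each degree these are as many as the basis elements in Proposition 3, so no more relations are needed.

The group $P(n)$ is the kernel of the character $p^{n-3}\chi_1$. For $n\geqslant4$ the circle bundle $\mathrm BP(n)\to\mathrm B\widetilde P$ thus has Euler class zero mod $p$. So $H^*(P(n))$ is free over $H^*(\widetilde P)$ on $1$ and any degree one class outside $\langle y,y'\rangle$, such as $u$. The formula for $u$, read mod $p^2$, has coboundary $p^{n-3}y'y$, which gives $\beta u$. ∎

An automorphism of $P(n)$ with $C\mapsto C^j$ extends to $\widetilde P$ by the $j$th power map on $\mathrm S^1$, so Lemma 4 gives its effect on the $c_i$ and $z$. We come now to the main theorem.

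**Theorem 6** ([3], Theorem 6). *Let $p>3$. Then $H^*(P)$ is generated by*
$$y,\ y',\ x,\ x',\ Y,\ Y',\ X,\ X',\ d_4,\dots,d_p,\ c_4,\dots,c_{p-1},\ z,$$
*subject to (2) and (3) for these generators, the relations below, and the conjugates of (3) and (5)–(7):*

$$yy'=yY=Y^2=YY'=0,\quad yY'=y'Y,\quad Xy'=2xY'+x'Y,\quad x(xY'+x'Y)=0,\tag{5}$$

$$xy'=x'y,\quad yX=xY,\quad XY=0,\quad XY'=-X'Y,\quad xX'=-x'X,\tag{6}$$

$$x^py'=x'^py,\quad x^px'=x'^px,\quad x^pY'=-x'^pY,\quad x^pX'=-x'^pX,\tag{7}$$

$$\begin{aligned}
c_{p-1}^2&=x^{2p-2}+x'^{2p-2}-x^{p-1}x'^{p-1},\\
d_{p-1}c_{p-1}&=x^{2p-3}y+x'^{2p-3}y'-x^{p-1}x'^{p-2}y',\\
d_pc_{p-1}&=-x^{2p-3}X+x'^{2p-3}X'-x^{p-1}x'^{p-2}X',\\
d_pd_{p-1}&=x^{2p-3}Y-x'^{2p-3}Y'+x^{p-1}x'^{p-2}Y'.
\end{aligned}\tag{8}$$

*The Bockstein sends $y,y',Y,Y'$ to $x,x',X,X'$, sends $d_i$ to $c_i$ for $i<p$, and kills $d_p$. Automorphisms act on $c_i,d_i,z$ as in Lemma 4, and on the other generators as their definitions dictate. The classes $d_2,c_2,d_3,c_3$ are non-zero multiples of*
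$$\epsilon_3=yY',\qquad\epsilon_4=xY'+x'Y,\qquad\epsilon_5=XY',\qquad\epsilon_6=XX'$$
*respectively.*

*Proof.* We first verify the relations. By (1), those in (5) and (7) hold on every $E_{a,b}$. There are no essential classes in degrees $2p+1$ and $2p+2$, so the first three relations of (7) hold, and the fourth is the Bockstein of the third. The class $yY'-y'Y$ is essential, hence a multiple of $d_2$. It is zero, because $\theta$ negates it but fixes $d_2$.

We already know that $yy'=0$. By Proposition 3(iii), it suffices to check the rest of (5) on $T$, where $x=0$. The Wang map $\partial$ is induced by the cross product with the fundamental class of an interval. So $\partial(m)v=\partial(m\,\mathrm{Res}\,v)$ and $\beta\partial=-\partial\beta$.

Now $\mathrm{Res}\,Y=0$, and $Y$ is not a multiple of $x$, so on $T$ it is a non-zero element of $\partial M^1$. Since $e=(\sigma-1)d$, we may rescale $\partial$ so that $Y=\partial d$ on $T$, and then $X=-\partial c$. Hence on $T$
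$$yY=Y^2=0,\qquad YY'=\partial(df)=0,\qquad x'Y-Xy'=\partial(sd+ce)=\partial(\sigma-1)(cd-ce)=0 .$$
This proves (5). Its Bocksteins give (6). Expanding (4) by means of (3), (5) and (6) gives (8).

Next we show that the listed classes generate. On $T$ we have $y'Y=-\partial f$ and $XY'=-\partial(cf)$. These are non-zero, since in even degrees the image of $\sigma-1$ lies in $sM$. So the essential classes $\epsilon_3,\epsilon_5$ are non-zero multiples of $d_2,d_3$. Their Bocksteins $2\epsilon_4$ and $-\epsilon_6$ are then non-zero multiples of $c_2,c_3$. Generation follows from Proposition 3.

It remains to see that the relations suffice, so we now work in the algebra they define. Call the first eight generators *small*. By (2), (3) and (8), a product of two or more generators other than $z$ is a polynomial in the small ones.

The small generators annihilate $\epsilon_3,\dots,\epsilon_6$. Since each $\epsilon_n$ is its own conjugate up to sign, we need only check $x,y,Y,X$. For $x$, the relation $x\epsilon_4=0$ is given, and
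$$x\epsilon_3=xy'Y=x'yY=0,\qquad x\epsilon_5=-xX'Y=x'XY=0,\qquad x\epsilon_6=-x'X^2=0 .$$
For $Y$, use $yY=Y^2=YY'=XY=0$. For $y$ and $X$, we have $y\epsilon_4=x\epsilon_3$, $y\epsilon_6=-x\epsilon_5$ and $X\epsilon_4=x\epsilon_5$. The other five products vanish by $y^2=X^2=YY'=0$ and $yX=xY$.

A product of two of $y,y',Y,Y',X,X'$ is a multiple of some $\epsilon_n$ or an $\mathbb F_p[x,x']$-combination of $Y$ and $Y'$. For $v=x,y,Y,X$ we have $xv'=\pm x'v$ modulo $\epsilon_4$, and then (7) gives $x'^pv=x^{p-1}x'v$. So the algebra is spanned over $\mathbb F_p[z]$ by three families:

$$x^ix'^jv\quad(v=x,y,Y,X,\ \ j\leqslant p-1);\qquad x'^jv\quad(v=1,y',Y',X');$$
$$\epsilon_3,\ \epsilon_4,\ \epsilon_5,\ \epsilon_6,\ d_4,\ c_4,\dots,c_{p-1},\ d_p .$$

In degree $n\geqslant2$ the first family has $\min(n,2p)$ members and the second has two. The third has one member in each degree from $3$ to $2p-1$. Degrees $0$ and $1$ contain only $1,y,y'$. The totals are the numbers in Proposition 3, so the surjection onto $H^*(P)$ is an isomorphism. ∎

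For $p=3$, Proposition 3(ii) says that there are no non-zero essential classes. This recovers the detection theorem of [5], and the presentation can be read from (1).

**Theorem 7** ([3], Theorem 7). *Let $p=3$. Then $H^*(P)$ is generated by $y,y',x,x',Y,Y',X,X',z$, subject to the following relations and their conjugates:*

$$yy'=0,\quad xy'=x'y,\quad yY=xy',\quad yY'=y'Y,\quad YY'=xx',\quad Y^2=xY',$$
$$yX=xY-xx',\quad Xy'=x'Y-xY',\quad XY=x'X,\quad XY'=-X'Y,\quad xX'=-x'X,$$
$$XX'=0,\quad x(xY'+x'Y)=-xx'^2,$$
$$x^3y'=x'^3y,\quad x^3x'=x'^3x,\quad x^3Y'+x'^3Y=-x^2x'^2,\quad x^3X'=-x'^3X .$$

*Bocksteins and automorphisms act as in Theorem 6. Also $\langle y,y,y\rangle=x$, $\langle y',y',y'\rangle=x'$, and $c_2=-xY'-x'Y-x^2-x'^2$.*

*Proof.* Each relation is checked by substituting (1), with $\kappa=1$, $a^3=a$ and $b^3=b$. For example, $Y^2$ and $xY'$ both become $ab\,sf+a^2b^2s^2$, and $xY'+x'Y$ becomes $-a^2b^2s^2$. Since $a^2+b^2-a^2b^2=1$ for $(a,b)\neq(0,0)$, the same substitution gives the formula for $c_2$, and
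$$d_2=yY'-xy-x'y',\qquad d_3=xX-x'X'-XY' .$$
So the listed classes generate. The class $\langle y,y,y\rangle$ is represented by $\frac12y(h)y(k)(y(h)+y(k))$, which is $\kappa x$ by the evaluation used for $Y'$. The case of $y'$ is conjugate.

Give $Y,Y',X,X'$ weight one and the other generators weight zero. The terms of top weight in our relations are exactly (5), (6), (7) and $\epsilon_6=0$. By induction on weight, the reduction in the proof of Theorem 6 applies, with third family $\epsilon_3,\epsilon_4,\epsilon_5$. The totals again agree with Proposition 3. ∎

The reduced powers found in Propositions 3 and 8 of [3] come at little extra cost.

**Proposition 8.** *In $H^*(G)$ we have*
$$\mathrm P^1z=zc_{p-1},\qquad \mathrm P^1X=x^{p-1}X+zy,\qquad \mathrm P^1X'=x'^{p-1}X'-zy',$$
$$\mathrm P^1c_i=izc_{i-1}\quad(2\leqslant i\leqslant p-2),\qquad \mathrm P^1c_{p-1}=-zc_{p-2}+c_{p-1}^2 .$$

*Proof.* There are no essential classes in degrees $4p-2$ and $2p+1$. So the first line follows from (1), $\mathrm P^1\bar z=-s^{p-1}\bar z$ and $\mathrm P^1g=s^{p-1}g-e\bar z$. Since $c^p=\bar z+s^{p-1}c$, Frobenius reciprocity gives $\mathrm P^1\gamma_i=i(z\gamma_{i-1}+x'^{p-1}\gamma_i)$. The second line now follows from Lemma 4. ∎

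**Acknowledgements.** The presentations and the choice of generators are Leary's [3]. So are the use of Frobenius reciprocity with $\theta$, the computation of $\mathrm P^1c_i$, and the passage from $\widetilde P$ to $P(n)$ for $n\geqslant4$. He credits the enlargement of the centre to a circle to Kropholler and to Huebschmann [1], and the use of Massey products to Adams. The observation that $\chi_i$ restricts to the circle as $p\tau^i$ is in [2]. The invariants in Lemma 1(i) are well known (see [6], [8]), and exact sequences like those in Lemma 1(ii) were already used by Lewis [4]. What is offered as new is the counting argument of Proposition 3, with Lemma 2 as its input, and the resulting test for relations on $T$.
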